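\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\T}{{\rm T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Long-time accuracy of the ensemble Kalman-Bucy filter for partially observed processes and arbitrarily small ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
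\maketitle

\begin{abstract}
Accuracy results for ensemble Kalman filters whose gain is computed from the ensemble alone have required more members than there are state variables, observations, or unstable directions. We prove that two members suffice for the ensemble Kalman-Bucy filter with sampled model noise. For every deterministic Lipschitz system that is detectable in a quadratic norm, a suitable additive inflation makes the long-time mean squared error proportional to the measurement error variance. This holds for all ensemble sizes $M\ge2$ and without localization. For Navier-Stokes equations with a velocity cut-off, the constants do not depend on the resolution. For a prescribed noise covariance, we identify the limit of small measurement noise at fixed ensemble size. It is governed by a reduced-order observer, whose stability decides whether the filter is accurate. In particular, there are observable and controllable linear systems on which every fixed ensemble size fails once the data are precise enough. We also show that the fully deterministic filter is inaccurate when its covariance matrix is singular, and we extend the two-member result to frequent discrete observations.
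\end{abstract}

\noindent {\bf AMS(MOS) subject classifications.} 65C05, 62M20, 93E11, 60H10, 86A22

\section{Introduction}

We study the estimation of an $N_x$-dimensional signal
\begin{equation}\label{signal}
\dd X_t=f(X_t)\dd t+\sqrt2D_0^{1/2}\dd W_t
\end{equation}
from $k$-dimensional measurements
\begin{equation}\label{obs}
\dd Y_t=HX_t\,\dd t+\sqrt\eps\,\dd B_t .
\end{equation}
The drift $f$ is globally Lipschitz continuous, the matrix $D_0\ge0$ may vanish, $H$ has rank $k\le N_x$, and $W$, $B$ are independent Brownian motions. A measurement error covariance $\eps R$ with $R>0$ is brought into this form by rescaling the data.

The ensemble Kalman filter (EnKF) \cite{Ev} estimates $X_t$ by the mean of $M$ model states. Its gain is formed from their empirical covariance matrix and has rank at most $M-1$. Since every member costs one model run, a basic question is how small $M$ may be.

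De Wiljes, Reich and Stannat \cite{dWRS} proved that a deterministic ensemble Kalman-Bucy filter (EnKBF) has long-time mean squared error of order $\eps^{1/2}$ if $H=I$ and $M>N_x$. They observed roughly the same rate numerically for the Lorenz-63 system with $M=2$ and $M=3$. They left open the case of singular covariance matrices, the analysis of stochastic filters, and the case of partial observations, for which they expected observability and controllability to be the relevant conditions.

Other results replace $N_x$ by a smaller dimension. For partially observed dissipative systems, Sanz-Alonso and Waniorek \cite{SW} proved accuracy of a square root filter with random additive inflation when $M\ge6k$. The results of \cite{GTH} for hyperbolic dynamics and of \cite{CSW} for linear dynamics need an ensemble that spans the unstable subspace. The study \cite{TM} likewise relates the minimal ensemble size to the number of positive Lyapunov exponents, and \cite{MT} relates it to an effective dimension. Smaller ensembles have been treated after a modification of the gain, either by localization \cite{dWT,CSW} or by adding a fixed matrix to the empirical covariance \cite{KLS,BB,Ta}. Both devices remove the constraint on the rank of the gain.

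We leave the gain as it is and consider the EnKBF
\begin{equation}\label{filter}
\dd X^i_t=f(X^i_t)\dd t+\sqrt2D^{1/2}\dd W^i_t-\frac1{2\eps}P_tH^\T\big(HX_t^i\dd t+H\bar x_t\dd t-2\dd Y_t\big),\qquad i=1,\dots,M,
\end{equation}
with further independent Brownian motions $W^i$ and
\begin{equation}
\bar x_t=\frac1M\sum_iX^i_t,\qquad P_t=\frac1{M-1}\sum_i(X^i_t-\bar x_t)(X^i_t-\bar x_t)^\T .
\end{equation}
This is a standard formulation, in which the model noise is sampled and the observations are not perturbed; see \cite{BR} and the review \cite{BDM}. The filter of \cite{dWRS} has $DP_t^+(X^i_t-\bar x_t)\dd t$ in place of the noise term, where $P_t^+$ is the generalized inverse. We write
\begin{equation}\label{scaling}
2D=\gamma^2\eps S,\qquad \gamma\ge1,\qquad HSH^\T>0,
\end{equation}
with a fixed matrix $S\ge0$. This covers two situations.
\begin{itemize}
\item[(I)] \emph{Correct model and small measurement noise}: $D=D_0$, $S=2D_0$ and $\gamma=\eps^{-1/2}$.
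\item[(II)] \emph{Deterministic signal and additive inflation}: $D_0=0$, $\gamma$ is fixed and $\eps>0$ is arbitrary.
\end{itemize}
The initial ensemble is deterministic, $X_0$ has finite second moments, and $e_t=X_t-\bar x_t$ denotes the estimation error.

Section \ref{sec-setting} explains why the rank of the gain is no obstacle. The noise rotates the subspace spanned by the ensemble on the time scale $1/\gamma$, and we construct a norm in which this rotation damps every observed direction. Section \ref{sec-accuracy} deduces that in case (II) every detectable system can be tracked with
\[
\limsup_{t\to\infty}\E|e_t|^2\le C\eps\qquad\text{for all }M\ge2 .
\]
No condition links $M$ to $k$, to $N_x$ or to the number of unstable directions.

Section \ref{sec-limit} treats an arbitrary matrix $S$. We show that, for fixed $M$ and $\gamma\to\infty$, the filter loses all use of the correlations that the dynamics creates between observed and unobserved variables. It behaves like a reduced-order observer with the constant gain $DH^\T(HDH^\T)^{-1}$, and it is accurate if this observer synchronizes with the signal. In case (I), the observed variables then have mean squared error of order $\eps^{1/2}$. So does the whole state if $D$ has rank $k$. This includes the setting of \cite{dWRS}, now for every $M\ge2$.

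Section \ref{sec-divergence} shows that neither the synchronization condition nor the randomness can be dispensed with. Observability and controllability do not prevent the divergence of \eqref{filter}, and the error of the deterministic filter stays of order one when $M\le N_x$. Section \ref{sec-discrete} proves that $M-1\ge Ck\Delta t$ is enough for observations at small intervals $\Delta t$. The Lorenz and Navier-Stokes equations are discussed in Section \ref{sec-examples}.

\section{Well-posedness and a dissipative norm for singular covariance matrices}\label{sec-setting}

Put $m=M-1$ and
\begin{equation}
K=SH^\T(HSH^\T)^{-1},\qquad \Gamma=I-KH .
\end{equation}
Then $\Gamma$ is a projection onto $\ker H$ and $\Gamma SH^\T=0$. The filter commutes with linear changes of the state variable, up to rotations of the Brownian motions. We therefore write $x=(p,q)$, where $p=Hx$ and $q$ consists of coordinates of $\Gamma x$. In these variables
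\[
H=(I,0),\qquad S={\rm diag}\,(S_p,S_q),\qquad S_p>0,
\]
and $S_q=0$ exactly if $S$ has rank $k$. Subscripts $p$ and $q$ denote the corresponding blocks of rows. Traces and norms refer to these coordinates; $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable. We write $\cL$ for the drift in It\^o's formula and $[\,\cdot\,]$ for quadratic variation. The size of the noise is measured by
\[
\nu=\gamma^2\eps+\tr D_0 .
\]

Let the columns of $O\in\R^{M\times m}$ be orthonormal and orthogonal to $(1,\dots,1)^\T$. Define the $N_x\times m$ matrices
\[
z=(m\gamma\eps)^{-1/2}(X^1,\dots,X^M)O,\qquad F=(m\gamma\eps)^{-1/2}(f(X^1),\dots,f(X^M))O .
\]
Then $P=\gamma\eps zz^\T$, and \eqref{filter} becomes
\begin{align}
\dd z&=F\dd t-\tfrac\gamma2zz_p^\T z_p\,\dd t+\sqrt{\gamma/m}\,S^{1/2}\dd\cW,\label{eqz}\\
\dd e&=(a-\gamma zz_p^\T e_p)\dd t+\dd J,\qquad\qquad a=f(X)-\frac1M\sum_if(X^i),\label{eqe}\\
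\dd J&=\sqrt2D_0^{1/2}\dd W-\gamma\sqrt{\eps/M}\,S^{1/2}\dd\bar W-\gamma\sqrt\eps\,zz_p^\T\dd B.\label{eqJ}
\end{align}
Here $\cW=(W^1,\dots,W^M)O$, $\bar W=M^{-1/2}\sum_iW^i$, $W$ and $B$ are independent standard Brownian motions. We abbreviate
\[
\Xi_p=|z_pz_p^\T|^2,\qquad \Xi_q=|z_qz_p^\T|^2,\qquad \Xi=\Xi_p+\Xi_q,
\]
and note that $|z_p|^4\le k\,\Xi_p$. The identity
\begin{equation}\label{pairs}
\sum_i\langle u^i-\bar u,v^i-\bar v\rangle=\frac1{2M}\sum_{i,j}\langle u^i-u^j,v^i-v^j\rangle
\end{equation}
shows that every quadratic inequality for the pairs $(x-x',f(x)-f(x'))$ also holds for $(z,F)$. In particular $|F|\le\|f\|_{\rm Lip}|z|$, so $\cL|z|^2\le2\|f\|_{\rm Lip}|z|^2+\gamma\,\tr S$ and $z$ does not explode. As long as $z$ is bounded, the coefficients of \eqref{eqe} grow linearly in $e$. Since the coefficients of \eqref{filter} are locally Lipschitz, there is a unique global strong solution.

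The term $-\gamma z_pz_p^\T e_p$ in \eqref{eqe} damps at most $m$ directions at any instant. To recover the other directions we correct the Euclidean norm, in the spirit of hypocoercivity \cite{Vi}. Let $\cG$ be the generator of
\begin{equation}\label{fast}
\dd\xi=-\tfrac12\xi\xi^\T\xi\,\dd t+m^{-1/2}S_p^{1/2}\dd\cW_p,\qquad \xi\in\R^{k\times m}.
\end{equation}

\begin{lemma}\label{lem-norm} (dissipative norm) Let $\Pi$ denote either $\xi\xi^\T$ or $\xi^\T\xi$. There are $\lambda,c_0,\delta_0\in(0,\frac12]$ such that, for $0<\delta\le\delta_0$, the matrix
\[
\cA(\xi)=I-\delta\,\frac{\Pi+\lambda I}{1+|\xi|^2}
\]
satisfies
\begin{equation}\label{propA}
\tfrac12I\le\cA\le I,\qquad \cG\cA-\cA\Pi\le-c_0\delta I,\qquad|\nabla_\xi\langle v,\cA v\rangle|\le\frac{4\delta|v|^2}{(1+|\xi|^2)^{1/2}} .
\end{equation}
For $\Pi=\xi\xi^\T$ the constants depend only on $S_p$.
\end{lemma}

\begin{proof}
Put $\varrho=1+|\xi|^2$. Let $s$ be the smallest eigenvalue of $S_p$ in the first case and $s=\tr S_p/m$ in the second. It\^o's formula gives $\cG\Pi\ge sI-\Pi^2$ and $\cG\varrho=\tr S_p-|\Pi|^2$. By convexity and $k|\Pi|^2\ge|\xi|^4\ge\varrho^2/2-1$,
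\[
\cG\varrho^{-1}\ge\frac{|\Pi|^2-\tr S_p}{\varrho^2}\ge\frac1{2k}-\frac{1+\tr S_p}{\varrho^2}.
\]
For a unit vector $v$ let $\pi=\langle v,\Pi v\rangle$. Then $|\nabla\pi|=2\sqrt\pi$, $|\nabla\varrho^{-1}|\le2\varrho^{-3/2}$ and $|\Pi v|^2\le\varrho\pi$. The product rule and Young's inequality give
\[
\cG\frac\pi\varrho\ge\frac s\varrho-\pi-\pi\,\tr S_p-4\sqrt\pi\varrho^{-3/2}\tr S_p\ge\frac s{2\varrho}-C\pi .
\]
With $\lambda=s/(2+2\tr S_p)$ we obtain $\cG\big((\Pi+\lambda I)/\varrho\big)\ge\frac\lambda{2k}I-C\Pi$. The bounds on $\cA$ and its gradient follow from $\pi+\lambda\le\varrho$. Since $\cA$ commutes with $\Pi$, we have $\cA\Pi\ge\Pi/2$. The middle inequality in \eqref{propA} follows with $c_0=\lambda/(2k)$ once $C\delta_0\le\frac12$.
\end{proof}

We use the lemma with $\Pi=\xi\xi^\T$ as follows. Suppose that $|F_p|\le L|z|$ and
\[
\dd v=(a_p-\gamma z_pz_p^\T v)\dd t+\dd J',\qquad\text{where }J'=J_p\text{ or }J'=0 .
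\]
Then $J'$ has no covariation with $z$. The term $F_p$ adds at most $4\delta L|z||v|^2$ to the drift of $\cQ_p=\langle v,\cA(z_p)v\rangle$, and $a_p$ adds at most $2|v||a_p|$. Applying Young's inequality to both, we find
\begin{equation}\label{ito}
\cL\cQ_p\le\Big(-\frac{c_0\delta\gamma}2+\frac{C\delta}\gamma|z|^2\Big)|v|^2+\frac{C}{\delta\gamma}|a_p|^2+\frac{\dd}{\dd t}\tr[J'],
\end{equation}
where $C$ depends only on $S_p$ and $L$. The martingale part of $\cQ_p$ is $\cM+2\int\langle\cA v,\dd J'\rangle$. Here $\cM$ is an integral against $\cW_p$ with
\begin{equation}\label{qv}
\dd[\cM]\le C\delta^2\gamma\,|v|^4(1+|z_p|^2)^{-1}\dd t .
\end{equation}

\section{Accuracy of the ensemble Kalman-Bucy filter for all ensemble sizes}\label{sec-accuracy}

In this section $S$ has rank $k$. We assume that, for some $L,\alpha,\beta>0$ and all $x,x'$,
\begin{align}
|f_p(x)-f_p(x')|&\le L|x-x'|,\tag{A1}\label{A1}\\
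\langle f_q(x)-f_q(x'),x_q-x'_q\rangle&\le-\alpha|x_q-x_q'|^2+\beta|x_p-x_p'|^2.\tag{A2}\label{A2}
\end{align}
The Lipschitz constant of $f_q$ will not enter the estimates.

\begin{theorem}\label{thm-uniform} (estimation error) Let $S_q=0$ and assume \eqref{A1} and \eqref{A2}. There are $\gamma_0,c,C>0$, depending only on $S_p$, $L$, $\alpha$ and $\beta$, such that
\begin{equation}
\E|e_t|^2\le Ce^{|z_0|^2-ct}\big(\E|e_0|^2+\nu\big)+C\nu
\end{equation}
for all $M\ge2$, $\eps>0$, $\gamma\ge\gamma_0$ and $t\ge0$. In particular, the constants depend on neither $M$ nor $N_x$.
\end{theorem}

\begin{proof}
Condition \eqref{A2} controls the errors of the individual members. We therefore use
\[
\cE_q=\frac1M\sum_i|X_q-X^i_q|^2=|e_q|^2+\frac mM\gamma\eps|z_q|^2
\]
and the analogous quantity $\cE_p$. We have $\cE_p\le|e_p|^2+C\nu(1+\Xi)$ and $|a_p|^2\le L^2(\cE_p+\cE_q)$. Because $S_q=0$, the martingale part of $\cE_q$ involves only $W$ and $B$, and
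\[
\cL\cE_q\le-2\alpha\cE_q+2\beta\cE_p-2\gamma\langle e_q,z_qz_p^\T e_p\rangle+C\nu(1+\Xi).
\]
Take $\delta=\delta_0$ in Lemma \ref{lem-norm} and put $c_*=c_0\delta_0$. For $\eta\in(0,\frac12]$ define
\[
\theta=\frac4{c_*\eta},\qquad \cQ=\cE_q+\theta\langle e_p,\cA(z_p)e_p\rangle .
\]
The term that carries observed errors into the unobserved variables satisfies
\[
2\gamma|\langle e_q,z_qz_p^\T e_p\rangle|\le\tfrac14c_*\gamma\theta|e_p|^2+\eta\gamma\,\Xi_q\cE_q .
\]
Together with \eqref{ito} this gives
\begin{equation}\label{LQ}
\cL\cQ\le\Big(-2\alpha+\eta\gamma\Xi_q+\frac{C\theta}\gamma\Big)\cE_q+\theta\Big(-\frac{c_*\gamma}4+C+\frac C\gamma|z|^2\Big)|e_p|^2+C\theta\nu(1+\Xi).
\end{equation}

The large term $\eta\gamma\Xi_q$ is exactly the rate at which the filter reduces $\eta|z_q|^2$. We cancel it with the weight $w=\exp(\eta|z_q|^2+\eta|z_p|^2/\gamma)$. By \eqref{eqz} and \eqref{pairs},
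\[
\frac{\cL w}{\eta w}\le-2\alpha|z_q|^2+2\beta|z_p|^2-\gamma\Xi_q+\frac{2L}\gamma|z||z_p|+\tr S_p-\Xi_p+C|z_p|^2 .
\]
Since $|z_p|^4\le k\Xi_p$, there is a constant $C_1$, independent of $\eta$ and $\gamma$, with
\begin{equation}\label{Lw}
\cL w\le\eta w\big(C_1-\alpha|z|^2-\gamma\Xi_q-\tfrac12\Xi_p\big).
\end{equation}
Fix $\eta$ so that $\eta C_1\le\alpha/2$. This also fixes $\theta$.

The martingale part of $w$ has quadratic variation at most $Cw^2|z_p|^2\gamma^{-1}\dd t$. By \eqref{qv}, the covariation of $w$ and $\cQ$ is at most $Cw|e_p|^2\dd t$. We now combine \eqref{LQ} and \eqref{Lw}. The terms containing $\gamma\Xi_q\cE_q$ cancel, and $-\eta\alpha|z|^2\cQ$ absorbs $C\theta\gamma^{-1}|z|^2|e_p|^2$ when $\gamma$ is large. Hence, for $\gamma\ge\gamma_0$,
\[
\cL(w\cQ)\le-\alpha w\cQ+C\nu w(1+\Xi).
\]
Distinguishing whether or not $\alpha|z|^2\ge C_1+1$, we also obtain from \eqref{Lw} that $\cL w\le C-\frac\eta2w(1+\Xi)$. For $C_2$ large enough, $\mathcal V=w(\cQ+C_2\nu)$ therefore satisfies $\cL\mathcal V\le-c\mathcal V+C\nu$. Stopping and Fatou's lemma yield $\E\mathcal V_t\le e^{-ct}\E\mathcal V_0+C\nu$. Finally, $|e|^2\le C\mathcal V$ and $\mathcal V_0\le Ce^{|z_0|^2}(|e_0|^2+\nu)$.
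\end{proof}

We call $(f,H)$ \emph{detectable} if there are a matrix $\Sigma>0$ and constants $\alpha,\beta>0$ such that, for all $x,x'$,
\begin{equation}\tag{Det}\label{Det}
\langle\Sigma(f(x)-f(x')),x-x'\rangle\le-\alpha|x-x'|^2+\beta|H(x-x')|^2 .
\end{equation}
For linear $f$ this is the usual notion. It always holds if $H=I$.

\begin{corollary}\label{cor-two} (two members suffice) Let $D_0=0$ and assume \eqref{Det}. There are $S$, $\gamma$ and $C$ such that $\limsup_{t\to\infty}\E|e_t|^2\le C\eps$ for all $M\ge2$ and $\eps>0$.
\end{corollary}

\begin{proof}
Put $K=\Sigma^{-1}H^\T(H\Sigma^{-1}H^\T)^{-1}$ and $S=KK^\T$, which is consistent with the earlier definition of $K$. The range of $K$ is $\Sigma$-orthogonal to $\ker H$. Use $\Sigma$-orthonormal coordinates $q$ on $\ker H$. With $v=x-x'$, the left side of \eqref{A2} is then
\[
\langle\Sigma(f(x)-f(x')),v-KHv\rangle\le-\alpha|v|^2+\beta|Hv|^2+C|v||Hv| .
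\]
This implies \eqref{A2} with new constants. Apply Theorem \ref{thm-uniform} with $\gamma=\gamma_0$.
\end{proof}

The order $\eps$ cannot be improved in general: for the scalar signal $\dot X=\lambda X$, $\lambda>0$, the optimal filter has stationary variance $2\lambda\eps$.

\section{Asymptotic limiting equation for small measurement noise}\label{sec-limit}

We now fix $M\ge2$, allow any $S$ as in \eqref{scaling}, and assume \eqref{Det}. Constants may depend on $M$, $f$, $H$ and $S$, but not on $\gamma$, $\eps$ or the initial data. Let $L=\|f\|_{\rm Lip}$. The limiting equation is
\begin{equation}\label{reduced}
\frac{\dd\hat e}{\dd t}=f_q(X_t)-f_q\big(X_t-(0,\hat e_t)\big).
\end{equation}
If $\Gamma D_0=0$, it describes the error of the reduced-order observer $\dd\hat X=\Gamma f(\hat X)\dd t+K\dd(HX_t)$ with $H\hat X_0=HX_0$. When $\Gamma$ is an orthogonal projection, this is the synchronization scheme of Pecora and Carroll \cite{PC}. We say that the observer \emph{synchronizes} if there are $T>0$ and $\vartheta<1$ such that
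\begin{equation}\tag{Sync}\label{Sync}
\|\hat e_T\|_2\le\vartheta|\hat e_0|\qquad\text{for all deterministic }X_0\text{ and }\hat e_0 .
\end{equation}
By the Markov property, $T$ may be replaced by any multiple. Condition \eqref{Sync} follows from \eqref{A2}, and it is void if $H=I$.

\subsection{Upper bounds on the ensemble spread}

Put $u=\langle\Sigma z,z\rangle/\gamma$ and $\Theta_t=\int_0^t(u+\Xi)\dd s$.

\begin{lemma}\label{lem-exp} (exponential moments) There are $c_1,\eta_0,C>0$ such that, for $0<\eta\le\eta_0$ and $t\ge0$,
\begin{equation}
\E e^{\eta u_t+c_1\eta\Theta_t}\le e^{Ct}e^{\eta u_0},\qquad\E e^{\eta u_t}\le e^{Ct}\exp(\eta e^{-c_1t}u_0).
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle\Sigma z,zz_p^\T z_p\rangle=|\Sigma^{1/2}zz_p^\T|^2\ge c\,\Xi$ and $|z_p|^2\le\sqrt{k\Xi}$. Hence \eqref{Det} and \eqref{pairs} give $\cL u\le C-2c_1(u+\Xi)$. Moreover $\dd[u]\le Cu\,\dd t$. For small $\eta_0$, It\^o's formula then shows that $\exp(\eta u_s+c_1\eta\Theta_s-Cs)$ and $\exp(\eta e^{c_1(s-t)}u_s-Cs)$, $s\le t$, are supermartingales.
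\end{proof}

\subsection{Convergence to the reduced-order observer and long-time accuracy}

The unobserved variables are subject to the noise level
\[
\nu_*=\nu/\gamma+\nu\,\tr S_q+\tr(D_0)_{qq} .
\]
The following proposition is proved in the Appendix. Its bounds are linear in the initial error, so that they can be iterated.

\begin{proposition}\label{prop-limit} (finite time intervals) Assume \eqref{Det}, and fix $T\ge1$, $r\ge2$ and $\eta>0$. There are $C$ and $\gamma_0$, independent also of $D_0$, such that the following holds for $\gamma\ge\gamma_0$ and deterministic initial data. With $\hat e_0=e_q(0)$ and $\rho=(1+|z_0|^2)^{1/2}$,
\begin{align}
\|e_q(t)-\hat e_t\|_r&\le C\rho^7e^{\eta u_0}\big(\gamma^{-1/3}|e_q(0)|+|e_p(0)|+\nu_*^{1/2}\big),&&0\le t\le T,\label{Pa}\\
\|e_p(t)\|_r&\le C\rho^7e^{\eta u_0}\big(\gamma^{-1}|e_0|+(\nu/\gamma)^{1/2}\big),&&1\le t\le T,\label{Pb}\\
\|z_T\|_r&\le Ce^{\eta u_0}.\label{Pc}
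\end{align}
\end{proposition}

Let $\eta_1=\eta_0/4$ and $\omega(z)=(1+|z|^2)^7\exp(\eta_1\langle\Sigma z,z\rangle/\gamma)$.

\begin{theorem}\label{thm-sync} (accuracy and synchronization) Assume \eqref{Det} and let $M\ge2$.
\begin{itemize}
\item[(i)] If \eqref{Sync} holds, there are $\gamma_0,c,C>0$ such that, for $\gamma\ge\gamma_0$, $\eps>0$ and $t\ge1$,
\begin{equation}\label{main}
\E|e_t|^2\le C\omega(z_0)e^{-ct}\big(\E|e_0|^2+\nu_*\big)+C\nu_* .
\end{equation}
Moreover $\limsup_{t\to\infty}\E|He_t|^2\le C\nu/\gamma$.
\item[(ii)] Conversely, let $D_0=0$. If \eqref{main} holds for all large $\gamma$, all $\eps>0$ and all initial data, with fixed $c$ and $C$, then \eqref{Sync} holds.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $T\ge1$ in \eqref{Sync} so large that $e^{-c_1T}\le\frac14$. For deterministic initial data, \eqref{Pc} with small $\eta$ and Lemma \ref{lem-exp} give
\begin{equation}\label{omega}
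\|\omega(z_T)\|_2\le Ce^{\eta_1u_0/2}\le C\omega(z_0)^{1/2}.
\end{equation}
We combine \eqref{omega} with \eqref{Pa} and \eqref{Pb} for $r=4$ and $4\eta\le\eta_1$. By the Cauchy-Schwarz inequality,
\begin{align*}
\|\omega(z_T)^{1/2}(e_q(T)-\hat e_T)\|_2&\le C\omega(z_0)^{1/2}\big(\gamma^{-1/3}|e_q(0)|+|e_p(0)|+\nu_*^{1/2}\big),\\
\|\omega(z_T)^{1/2}e_p(T)\|_2&\le C\omega(z_0)^{1/2}\big(\gamma^{-1}|e_0|+(\nu/\gamma)^{1/2}\big).
\end{align*}
Since $|\hat e_T|\le e^{LT}|e_q(0)|$, \eqref{omega} also gives $\E[\omega(z_T)|\hat e_T|^2]\le(\frac1{16}\omega(z_0)+C)|e_q(0)|^2$.

At time $jT$, define
\[
\mathsf x_j=\|e_q\|_2,\qquad\mathsf y_j=\|\omega(z)^{1/2}e_q\|_2,\qquad\mathsf p_j=\|\omega(z)^{1/2}e_p\|_2,\qquad\mathsf w_j=\|\omega(z)^{1/2}\|_2 .
\]
We apply the preceding bounds conditionally on the past at time $jT$, restarting $\hat e$ from $e_q(jT)$. With $R_j=C(\gamma^{-1/3}\mathsf y_j+\mathsf p_j+\mathsf w_j\nu_*^{1/2})$ we get
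\begin{equation}\label{rec}
\begin{aligned}
\mathsf x_{j+1}&\le\vartheta\mathsf x_j+R_j,&\qquad\mathsf y_{j+1}&\le C\mathsf x_j+\tfrac14\mathsf y_j+R_j,\\
\mathsf p_{j+1}&\le C\gamma^{-1}(\mathsf y_j+\mathsf p_j)+C\mathsf w_j(\nu/\gamma)^{1/2},&\mathsf w_{j+1}^2&\le\tfrac12\mathsf w_j^2+C .
\end{aligned}
\end{equation}
Only the first of these inequalities uses \eqref{Sync}. Choose $b\in(0,1)$ with $\vartheta+bC<1$ and put $\ell_j=\mathsf x_j+b\mathsf y_j+4C\mathsf p_j$. For large $\gamma$, \eqref{rec} yields $\ell_{j+1}\le\vartheta'\ell_j+C'\mathsf w_j\nu_*^{1/2}$ with $\vartheta'<1$ independent of $\gamma$. Also $\mathsf w_j^2\le2^{-j}\omega(z_0)+2C$. Hence $\ell_j^2$ is bounded by the right side of \eqref{main} at $t=jT$.

For $jT+1\le t\le jT+T+1$, Proposition \ref{prop-limit} with horizon $T+1$ gives
\[
\|e_t\|_2\le C(\ell_j+\mathsf w_j\nu_*^{1/2}),\qquad\|e_p(t)\|_2\le C\gamma^{-1}\ell_j+C\mathsf w_j(\nu/\gamma)^{1/2}.
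\]
Since $\nu_*\le C\nu$, both assertions follow.

(ii) Start all members at $X_0-(0,v)$, so that $z_0=0$ and $\omega(z_0)=1$. Choose $T\ge1$ with $Ce^{-cT}\le\frac14$. Let $\gamma\to\infty$ and $\gamma^2\eps\to0$. Then \eqref{Pa} and \eqref{main} give $|\hat e_T|\le\frac12|v|$.
\end{proof}

\begin{remark}
In case (I), $\nu$ is constant. Under \eqref{Det} and \eqref{Sync}, and for every $M\ge2$, we obtain
\[
\limsup_{t\to\infty}\E|He_t|^2=\mathcal O(\eps^{1/2}),\qquad
\limsup_{t\to\infty}\E|e_t|^2=\begin{cases}\mathcal O(\eps^{1/2})&\text{if }{\rm rank}\,D=k,\\ \mathcal O(1)&\text{otherwise.}\end{cases}
\]
In case (II) the error is $\mathcal O(\eps)$. This includes the isotropic inflation $S=I$.
\end{remark}

\section{Divergence for linear systems and failure of the deterministic filter}\label{sec-divergence}

For $f(x)=Ax$, equation \eqref{reduced} is linear with matrix
\[
A_0=\big(I-DH^\T(HDH^\T)^{-1}H\big)A\big|_{\ker H}.
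\]
Thus \eqref{Sync} says that all eigenvalues of $A_0$ have negative real part. If $D=D_0$ has rank $k$, these eigenvalues are the invariant zeros of the system, which also govern the small noise behavior of the optimal filter \cite{KS}.

\begin{theorem}\label{thm-div} (divergence) Let $f(x)=Ax$ with $(A,H)$ detectable, and let $X_0$ have an invertible covariance matrix. Suppose that $A_0$ has an eigenvalue with positive real part. Then for every $M\ge2$ there is $\gamma_0$ such that, for all $\gamma\ge\gamma_0$ and $\eps>0$,
\[
\limsup_{t\to\infty}\frac1t\log\E|e_t|^2>0 .
\]
\end{theorem}

\begin{proof}
Now $F=Az$, so \eqref{eqz} is autonomous. Let $U_{s,t}$ be the propagator of $\dot v=(A-\gamma zz_p^\T H)v$. Then $e_t=U_{0,t}X_0+\chi_t$, where $(U_{0,t},\chi_t)$ is independent of $X_0$. Therefore
\begin{equation}\label{eU}
\E|e_t|^2\ge c\,\E|U_{0,t}|^2 .
\end{equation}
Apply Proposition \ref{prop-limit} with $e_0=nv$, divide by $n$ and let $n\to\infty$. This shows that its bounds hold for $U_{0,t}v$ with $\nu$ and $\nu_*$ replaced by zero.

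Split $\ker H$ into the unstable subspace of $A_0$ and its invariant complement. Choose $T\ge1$ and $\Lambda\ge1$ such that $e^{-c_1T}\le\frac14$ and such that $e^{TA_0}$ stretches vectors by at least $4\Lambda$ on the first subspace and by at most $\Lambda$ on the second. Define $\mathsf y_j$ and $\mathsf p_j$ as before, with $U_{0,jT}v$ in place of $e_{jT}$. Let $\mathsf x_j^1$ and $\mathsf x_j^2$ be the $L^2$ norms of the two components of its $q$-part. The derivation of \eqref{rec} gives, with $R_j=C(\gamma^{-1/3}\mathsf y_j+\mathsf p_j)$,
\begin{align*}
\mathsf x^1_{j+1}&\ge4\Lambda\mathsf x^1_j-R_j,&\mathsf y_{j+1}&\le C(\mathsf x_j^1+\mathsf x_j^2)+\tfrac14\mathsf y_j+R_j,\\
\mathsf x^2_{j+1}&\le\Lambda\mathsf x^2_j+R_j,&\mathsf p_{j+1}&\le C\gamma^{-1}(\mathsf y_j+\mathsf p_j).
\end{align*}
We may use the same $C\ge1$ here and in the last inequality of \eqref{rec}. Put $\Lambda'=6C$ and consider the cone
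\[
\mathsf x_j^2\le\mathsf x^1_j,\qquad\mathsf y_j\le\Lambda'\mathsf x^1_j,\qquad\mathsf p_j\le\gamma^{-1/3}\mathsf x^1_j .
\]
For large $\gamma$ we have $R_j\le\mathsf x^1_j$ in this cone. It follows that $\mathsf x^1_{j+1}\ge3\Lambda\mathsf x_j^1$ and that the cone is invariant. An unstable vector $v$ lies in the cone at $j=0$ if $\omega(z_0)\le\Lambda'^2$. In that case $\E|U_{0,jT}|^2\ge c\,9^j$.

For general $z_0$, \eqref{rec} provides a time $t_0=j_0T$ with $\E\omega(z_{t_0})\le3C$. Then $\omega(z_{t_0})\le\Lambda'^2$ with probability at least $\frac12$. The smallest singular value of $U_{0,t_0}$ is positive and is determined at time $t_0$. Conditioning at $t_0$ gives $\E|U_{0,t_0+jT}|^2\ge c'9^j$ with $c'>0$, and \eqref{eU} completes the proof.
\end{proof}

\begin{remark}
The system
\[
A=\begin{pmatrix}0&1\\0&1\end{pmatrix},\qquad H=(1,0),\qquad D=D_0=I
\]
is observable and controllable, and $A_0=1$. The Kalman-Bucy filter is stable for every $\eps$. The filter \eqref{filter}, although run with the correct model, diverges in mean square for each fixed $M$ once $\eps$ is small enough.
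\end{remark}

\begin{remark}\label{rem-price}
The threshold $\gamma_0$ in Theorem \ref{thm-uniform} has to grow with $k$. Take $A=\lambda I$ with $\lambda>0$, and $H=S=I$. Then $V=\E|z|^2$ satisfies $\dot V\le2\lambda V+\gamma k-\gamma V^2/m$, so that $\limsup V\le\sqrt{km}+2\lambda m/\gamma$. Moreover $\E\log\det U_{0,t}=k\lambda t-\gamma\int_0^tV\dd s$. By \eqref{eU} and Jensen's inequality, the error grows exponentially if $m\le k/4$ and $\gamma<\frac\lambda2\sqrt{k/m}$.
\end{remark}

We turn to the deterministic filter of \cite{dWRS} for $H=I$ and $D=D_0=\sigma I$, $\sigma>0$:
\begin{equation}\label{detfilter}
\dd X^i=f(X^i)\dd t+\sigma P^+(X^i-\bar x)\dd t-\frac1{2\eps}P(X^i\dd t+\bar x\dd t-2\dd Y).
\end{equation}

\begin{theorem}\label{thm-det} (singular deterministic filter) Let $2\le M\le N_x$ and let $P_0$ have rank $M-1$. There are $c,\eps_0>0$ such that the error of \eqref{detfilter} satisfies
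\[
\liminf_{T\to\infty}\frac1T\int_0^T\E|e_t|^2\dd t\ge c\qquad\text{for all }\eps\le\eps_0 .
\]
\end{theorem}

\begin{proof}
Put $Z=m^{-1/2}(X^1,\dots,X^M)O$ and $G=Z^\T Z$. As long as $G$ is invertible,
\[
\dot Z=F'+\sigma ZG^{-1}-\frac1{2\eps}ZG,\qquad|F'|\le L|Z| .
\]
Let $\mu$ be the smallest eigenvalue of $G$. For almost every $t$,
\[
\frac{\dd}{\dd t}\tr G\le2L\,\tr G+2\sigma m-\frac{(\tr G)^2}{m\eps},\qquad\dot\mu\ge2\sigma-2L\sqrt{\mu\,\tr G}-\frac{\mu^2}\eps .
\]
Hence $G$ remains invertible. For small $\eps$ and after a deterministic time, $\tr G\le C\sqrt\eps$ and $\mu\ge\frac12\sqrt{\sigma\eps}$.

The orthogonal projection $\Pi=I-ZG^{-1}Z^\T$ onto $\ker P$ satisfies $\Pi\dot Z=\Pi F'$. Thus $|\dot\Pi|\le2L(\tr G/\mu)^{1/2}\le C$. Since $\Pi P=0$,
\[
\dd(\Pi e)=(\dot\Pi e+\Pi a)\dd t+\sqrt{2\sigma}\,\Pi\,\dd W,\qquad|a|\le L(|e|+|Z|).
\]
For small $\eps$ this gives
\[
\frac{\dd}{\dd t}\E|\Pi e|^2\ge2\sigma(N_x-m)-C(\E|e|^2+\sqrt\eps)\ge\sigma-C\,\E|e|^2 .
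\]
So $\E|e_{t+1}|^2+C\int_t^{t+1}\E|e_s|^2\dd s\ge\sigma$ for all large $t$. Now average over $t$.
\end{proof}

For a Lipschitz drift, the rate seen numerically in \cite{dWRS} with $M\le N_x$ is therefore not an asymptotic property of \eqref{detfilter}. By Theorem \ref{thm-sync}, it does hold for \eqref{filter}.

\section{Accuracy for discrete-in-time observations}\label{sec-discrete}

Let $D_0=0$, and let $\phi$ be the flow map of $f$ over a time $\Delta t$. The data are $Y_j=HX_{j\Delta t}+\sqrt\eps\,\xi_j$ with independent standard normal vectors $\xi_j$. The forecast ensemble is
\[
\phi(X^i)+\sigma H^\T(\chi^i-\bar\chi),\qquad i=1,\dots,M,
\]
where the $\chi^i$ are fresh standard normal vectors in $\R^k$ and $\bar\chi$ is their mean. Denote its mean and covariance by $\bar x^f$ and $P^f$. We allow any square root analysis step, that is, any update that produces the mean and covariance
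\[
\bar x=\bar x^f+G(Y_j-H\bar x^f),\qquad P=(I-GH)P^f,\qquad G=P^fH^\T(HP^fH^\T+\eps I)^{-1}.
\]
This is the filter of \cite{SW}, except that the inflation is centered and the members are not projected onto a ball. The proof below rests on contraction by random projections, as in randomized linear solvers \cite{GR}.

\begin{theorem}\label{thm-discrete}
Assume \eqref{A1} and \eqref{A2}. There is $c=c(L,\alpha,\beta)>0$ with the following property. If
\[
\Delta t\le c\,\min\{1,(M-1)/k\},
\]
then there are $\sigma_0$ and $C$, independent of $N_x$ and $\eps$, such that $\limsup_{j\to\infty}\E|e_{j\Delta t}|^2\le C\eps$ whenever $\sigma\ge\sigma_0\sqrt\eps$.
\end{theorem}

\begin{proof}
Put $\mu=\min\{1,m/k\}$. The difference $v$ of two solutions satisfies $\frac{\dd}{\dd t}|v|^2\le-\alpha|v|^2+\beta'|v_p|^2$ and $|\dot v_p|\le L|v|$, where $\beta'=\beta'(L,\alpha,\beta)$. For small $c$ and $t\le\Delta t$, we have $|v(t)|\le2|v(0)|$ and $|v_p(t)|\le|v_p(\Delta t)|+2L\Delta t|v(0)|$. Integrating, and decreasing $c$ so that $2\beta'\Delta t\le\mu$, we obtain
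\begin{equation}\label{squeeze}
|v(\Delta t)|^2-\mu|v_p(\Delta t)|^2\le\vartheta|v(0)|^2,\qquad\vartheta=1-\alpha\Delta t/2 .
\end{equation}
We have $P\le P^f$ and $HPH^\T\le\eps I$. By \eqref{pairs} and \eqref{squeeze}, each cycle replaces $\tr P$ by at most $k\eps+\vartheta\,\tr P$. Thus $\tr P\le C\eps$ after a deterministic number of cycles.

From then on $P^f=\eps zz^\T$ with $z=z^0+\sigma(m\eps)^{-1/2}H^\T\chi$. Here $z^0$ is determined by the past, $|z^0|\le C$, and $\chi$ is an independent standard normal $k\times m$ matrix. The gain $G=zz_p^\T(z_pz_p^\T+I)^{-1}$ is bounded, because $z_q=z_q^0$. Almost surely $\chi$ has full rank. As $\sigma^2/\eps\to\infty$, it follows that $G_q\to0$ and that $G_p$ tends to the orthogonal projection onto the range of $\chi$, uniformly in $z^0$. This projection has expectation $\mu I$. By bounded convergence, for every $v$ determined by the past,
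\[
\E\big[\,|(I-GH)v|^2\,\big|\,\text{past}\,\big]\le|v|^2-\mu|v_p|^2+o(1)|v|^2 .
\]
The new error is $(I-GH)v-\sqrt\eps\,G\xi_j$. The forecast error $v=\phi(X)-\bar x^f$ differs from $\phi(X)-\phi(\bar x)$ by at most $C\sqrt\eps$. For large $\sigma^2/\eps$, \eqref{squeeze} and Young's inequality show that each cycle replaces $\E|e|^2$ by at most $(1-\alpha\Delta t/4)\E|e|^2+C\eps$.
\end{proof}

\section{Examples}\label{sec-examples}

In the first three examples we cut off the nonlinearity outside a bounded set. This does not affect a signal that stays in the set. In all three we take $S=H^\T H$.

\emph{Navier-Stokes equations.} Consider the Galerkin truncation of the equations on the two-dimensional torus to the first $N_x$ Stokes modes. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues, $\mu$ the viscosity and $\Pi$ the Galerkin projection. Let $\chi$ be the pointwise projection of the velocity onto the disc of radius $u_*$, and put
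\[
f(u)=\mu\Delta u-\Pi\nabla\cdot(\chi(u)\otimes\chi(u))+\Pi g .
\]
Let $H$ return the first $k$ coefficients. The map $u\mapsto\chi(u)\otimes\chi(u)$ is $2u_*$-Lipschitz in $L^2$. Hence \eqref{A1} holds with $L=\mu\lambda_k+2u_*\lambda_k^{1/2}$. With $v=x-x'$, the left side of \eqref{A2} is at most
\[
-\mu|\nabla v_q|^2+2u_*|v||\nabla v_q|\le-\tfrac12\mu\lambda_{k+1}|v_q|^2+2u_*^2\mu^{-1}|v|^2 .
\]
If $\lambda_{k+1}\ge8u_*^2/\mu^2$, then \eqref{A2} holds with $\alpha=\beta=2u_*^2/\mu$. By Theorems \ref{thm-uniform} and \ref{thm-discrete}, two members track every solution whose velocity is bounded by $u_*$, with constants independent of $N_x$.

\emph{Lorenz-63 with one observed variable.} Let $p=x_1$ and $q=(x_2,x_3)$. Then
\[
f_q=-{\rm diag}\,(1,\tfrac83)\,q+(28p,0)+p\,q^\perp,\qquad q^\perp=(-x_3,x_2).
\]
Replace the last term by $\chi(p)\psi(|q|)q^\perp$. Here $\chi$ clips $p$ to $[-u_*,u_*]$, and $\psi$ is smooth, compactly supported, equal to one on $[0,u_*]$, and satisfies $|s\psi'(s)|\le1/(2u_*)$. The symmetric part of $\partial f_q/\partial q$ is then at most $-\frac12I$, which gives \eqref{A2}.

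\emph{Lorenz-96.} Let $N_x$ be a multiple of three and observe all components except every third, as in \cite{LSSS}. After clipping the variables in the quadratic terms, $f_q=-q+g(p)$ with $g$ Lipschitz. Again \eqref{A2} holds.

\emph{Uniformly observable systems.} Let $f_i(x)=x_{i+1}+g_i(x_1,\dots,x_i)$ with Lipschitz functions $g_i$ and $x_{N_x+1}=0$, and let $Hx=x_1$. We use the high-gain scaling of \cite{GHO}. Let $\Sigma_1$ satisfy \eqref{Det} for $g=0$ with constant $\alpha_1$, and put $\Sigma=\Delta\Sigma_1\Delta$ with $\Delta={\rm diag}\,(\theta^{-i})$, $\theta\ge1$. The left side of \eqref{Det} is at most $(C-\alpha_1\theta)|\Delta v|^2+C_\theta|v_1|^2$, with $C$ independent of $\theta$. So \eqref{Det} holds for large $\theta$, and Corollary \ref{cor-two} applies.

\section{Conclusions}

When the model noise is sampled, the rank of the empirical covariance matrix does not limit the accuracy of the ensemble Kalman-Bucy filter. At fixed ensemble size and small measurement noise, the limiting factor is the stability of a reduced-order observer, which depends on the noise covariance but not on $M$. A small ensemble is paid for by stronger inflation or more precise data, as Remark \ref{rem-price} shows. Our results concern the state estimate and make no claim about the filtering distribution.

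Several questions remain open. One is how fast $M$ must grow as $\eps\to0$ when \eqref{Sync} fails. Others concern singular $HDH^\T$, nonlinear observation operators, filters with perturbed observations, and the removal of the cut-offs in Section \ref{sec-examples}.

\section*{Appendix: Supplement to the proof of Theorem \ref{thm-sync}}

We prove Proposition \ref{prop-limit}. The main difficulty is that $\gamma z_qz_p^\T e_p$ does not become small pointwise as $\gamma\to\infty$, so it has to be averaged.

Throughout, $0\le t\le T$ and $r\ge2$ is arbitrary, and $c>0$ may depend on $r$. We write $A\lesssim A'$ if, for every $\eta>0$, there is $C$ such that $A\le Ce^{\eta u_0}A'$ for all large $\gamma$. Since $r$ and $\eta$ are arbitrary, such bounds may be multiplied by H\"older's inequality. By the definition of $u$ and Lemma \ref{lem-exp},
\begin{equation}\label{crude}
\rho\lesssim\gamma^{1/2},\qquad\|z_t\|_r\lesssim\gamma^{1/2}.
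\end{equation}
We put
\[
\kappa=(\tr S_q)^{1/2},\qquad E_1=|e_p(0)|+\nu_*^{1/2},\qquad E_2=|e_q(0)|+E_1 .
\]

\medskip\noindent\emph{Step 1: change of measure.} Let $\zeta=T\wedge\inf\{t:\int_0^t|z|^2\dd s\ge\gamma\}$ and
\[
\tilde\cW_p(t)=\cW_p(t)+\sqrt{m/\gamma}\int_0^{t\wedge\zeta}S_p^{-1/2}F_p\,\dd s .
\]
The $L^2(0,T)$ norm of the added drift is bounded by a constant. By Girsanov's theorem, $\tilde\cW_p$, $\cW_q$, $W$, $\bar W$ and $B$ are independent Brownian motions under a measure $\mathbb Q$, and all moments of $\dd\mathbb Q/\dd\mathbb P$ and $\dd\mathbb P/\dd\mathbb Q$ are bounded uniformly in $\gamma$ and the initial data. Bounds that hold for all $r$ therefore pass from one measure to the other.

Let $\bar z$ solve
\[
\dd\bar z=-\tfrac\gamma2\bar z\bar z^\T\bar z\,\dd t+\sqrt{\gamma/m}\,S_p^{1/2}\dd\tilde\cW_p,\qquad\bar z_0=z_p(0).
\]
Then $\bar z=z_p$ on $[0,\zeta]$, and $\bar z$ has generator $\gamma\cG$ under $\mathbb Q$. Define propagators by
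\[
\partial_t\Phi_{s,t}=-\gamma\bar z_t\bar z_t^\T\Phi_{s,t},\qquad\partial_t\Psi_{s,t}=-\tfrac\gamma2\Psi_{s,t}\bar z_t^\T\bar z_t,\qquad\Phi_{s,s}=I,\quad\Psi_{s,s}=I .
\]
Both are contractions. The two cases of Lemma \ref{lem-norm} show that their second moments decay at a rate $c\gamma$, and hence so do all moments. Also $\cG|\xi|^{2r}\le C-|\xi|^{2r}$. Thus
\begin{equation}\label{decay}
\|\Phi_{s,t}\|_r+\|\Psi_{s,t}\|_r\le Ce^{-c\gamma(t-s)},\qquad\|\bar z_t\|_r\le C(1+\rho e^{-c\gamma t}).
\end{equation}

\medskip\noindent\emph{Step 2: the ensemble spread.} On $[0,\zeta]$ we have $z_q=y+y'$, where
\[
y_t=\sqrt{\gamma/m}\int_0^tS_q^{1/2}\dd\cW_q(s)\,\Psi_{s,t},\qquad y_t'=1_{\{t\le\zeta\}}\Big(z_q(0)\Psi_{0,t}+\int_0^tF_q(s)\Psi_{s,t}\dd s\Big).
\]
Under $\mathbb Q$, $y$ is centered Gaussian given $\bar z$, so $\|y_t\|_r\le C\kappa$. Furthermore
\[
\|y'_t\|_r\le C\rho e^{-c\gamma t}+C\int_0^te^{-c\gamma(t-s)}\|1_{\{s\le\zeta\}}z_s\|_{2r}\dd s .
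\]
Inserting \eqref{crude} gives $\|1_{\{t\le\zeta\}}z_t\|_r\lesssim1+\rho e^{-c\gamma t}$. Inserting this improved bound gives
\begin{equation}\label{yprime}
\|y'_t\|_r\lesssim\gamma^{-1}+\rho e^{-c\gamma t}.
\end{equation}
It also follows that $\|\int_0^\zeta|z|^2\dd s\|_r\lesssim1+\rho^2/\gamma\lesssim1$. By Markov's inequality,
\begin{equation}\label{bad}
\mathbb P(\zeta<T)\lesssim\gamma^{-n}\qquad\text{for every }n .
\end{equation}
The event $\{\zeta<T\}$ is therefore negligible for any quantity whose moments grow at most polynomially in $\gamma$. In particular
\begin{equation}\label{zbound}
\|z_t\|_r\lesssim1+\rho e^{-c\gamma t},\qquad\|z_q(t)\|_r\lesssim\kappa+\gamma^{-1}+\rho e^{-c\gamma t}.
\end{equation}
Since $\rho e^{-c\gamma T}\lesssim1$, this proves \eqref{Pc}.

\medskip\noindent\emph{Step 3: a Gaussian estimate.} Let $\mathcal H_s$ be the $\sigma$-field generated by the past up to time $s$ and by the whole paths of $\tilde\cW_p$, $W$, $\bar W$ and $B$. Under $\mathbb Q$, the increments of $\cW_q$ after time $s$ are independent of $\mathcal H_s$. Suppose that the vectors $g_t\in\R^m$, $t_1\le t\le t_2$, are $\mathcal H_{t_1}$-measurable. Then
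\[
\int_{t_1}^{t_2}y_tg_t\dd t=y_{t_1}\int_{t_1}^{t_2}\Psi_{t_1,t}g_t\dd t+\sqrt{\gamma/m}\int_{t_1}^{t_2}S_q^{1/2}\dd\cW_q(s)\int_s^{t_2}\Psi_{s,t}g_t\dd t .
\]
The last term is centered Gaussian given $\mathcal H_{t_1}$. We use \eqref{decay}, with the Cauchy-Schwarz inequality for the first term and Young's convolution inequality for the second. For some $r'$ depending only on $r$, this gives
\begin{equation}\label{gauss}
\Big\|\int_{t_1}^{t_2}y_tg_t\dd t\Big\|_r\le C\kappa\gamma^{-1/2}\Big(\int_{t_1}^{t_2}\|g_t\|_{r'}^2\dd t\Big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 4: the response to the noise.} Let $n$ solve
\[
\dd n=-\gamma zz_p^\T n_p\dd t+\dd J,\qquad n_0=(e_p(0),0).
\]
We claim that
\begin{equation}\label{nbound}
\|n_t\|_r\lesssim\rho^4E_1,\qquad\|n_p(t)\|_r\lesssim\gamma^{-1}|e_p(0)|+\rho^2(\nu/\gamma)^{1/2}\quad\text{for }t\ge1 .
\end{equation}
The drift of $n_p$ is dissipative. So the Burkholder-Davis-Gundy inequality and \eqref{crude} give $\|n_p(t)\|_r\lesssim|e_p(0)|+\gamma\nu^{1/2}$, and then $\|n_t\|_r\lesssim\gamma^3(|e_p(0)|+\nu^{1/2})$. By \eqref{bad}, it suffices to prove \eqref{nbound} on the event $\{\zeta=T\}$.

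On this event $n_p=\bar n$, where $\bar n$ solves the equation for $n_p$ with $\bar z$ in place of $z_p$, also in $J_p$. The process $\bar n$ is $\mathcal H_0$-measurable, and under $\mathbb Q$ it is Gaussian given $\bar z$. By \eqref{decay},
\[
\|\bar n_t\|_r\le Ce^{-c\gamma t}|e_p(0)|+C\rho^2(\nu/\gamma)^{1/2}.
\]
On the same event $n_q(t)=J_q(t)-\int_0^t(y_s+y'_s)\gamma\bar z_s^\T\bar n_s\dd s$. By \eqref{eqJ} and \eqref{zbound},
\[
\|J_q(t)\|_r^2\lesssim\tr(D_0)_{qq}+\kappa^2\nu+\nu\rho^2(\kappa^2+\gamma^{-2}+\rho^2/\gamma)\lesssim\rho^4\nu_* .
\]
The integral with $y'$ is $\lesssim\rho^4E_1$ by \eqref{yprime}. By \eqref{gauss}, the integral with $y$ is at most $C\kappa\rho(|e_p(0)|+\rho^2\nu^{1/2})\le C\rho^3E_1$. This proves \eqref{nbound}.

\medskip\noindent\emph{Step 5: an a priori bound.} The remainder $\tilde e=e-n$ solves
\[
\frac{\dd\tilde e}{\dd t}=a-\gamma zz_p^\T\tilde e_p,\qquad\tilde e_0=(0,e_q(0)).
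\]
Put $b=|n|+\sqrt{\gamma\eps}\,|z|$. Then
\begin{equation}\label{abound}
|a-f(X)+f(X-\tilde e)|\le Lb,\qquad\|b_t\|_r\lesssim\rho^4E_1 .
\end{equation}
Let $\cQ=|\tilde e_q|^2+\theta\langle\tilde e_p,\cA(z_p)\tilde e_p\rangle$ with $\theta=\Lambda\gamma$ and $\Lambda\ge2$, so that $\cQ\ge|\tilde e|^2$. We use \eqref{ito} with $J'=0$ and
\[
2\gamma\,\Xi^{1/2}|\tilde e_q||\tilde e_p|\le\tfrac14c_0\delta\gamma\theta|\tilde e_p|^2+\frac{4\Xi}{c_0\delta\Lambda}|\tilde e_q|^2 .
\]
This gives
\[
\cL\cQ\le-\tfrac14c_0\delta\gamma\theta|\tilde e_p|^2+C\Big(\delta u+\frac\Xi{\delta\Lambda}\Big)\cQ+C_{\delta,\Lambda}(\cQ+b^2).
\]
By \eqref{qv}, $\dd[\cQ]\le C\delta^2\gamma\theta|\tilde e_p|^2\cQ\,\dd t$. For small $\delta$, the first term on the right therefore absorbs the It\^o correction in $\cQ^r$. Given $\eta\le\eta_0$, we choose first $\delta$ small and then $\Lambda$ large, and obtain
\[
\cL\cQ^r\le\big(c_1\eta(u+\Xi)+C\big)\cQ^r+Cb^{2r}.
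\]
Hence $\E[e^{-c_1\eta\Theta_t}\cQ_t^r]\le C(|e_q(0)|^{2r}+\sup_s\E b_s^{2r})$. The Cauchy-Schwarz inequality and Lemma \ref{lem-exp} yield $\|\tilde e_t\|_r\lesssim\rho^4E_2$, and so also $\|a_t\|_r\lesssim\rho^4E_2$.

On $\{\zeta=T\}$ we have $\tilde e_p(t)=\int_0^t\Phi_{s,t}a_p(s)\dd s$. With \eqref{decay} and \eqref{bad} it follows that
\begin{equation}\label{etilde}
\|\tilde e_p(t)\|_r\lesssim\gamma^{-1}\rho^4E_2,\qquad\|\gamma z_qz_p^\T\tilde e_p\|_r+\Big\|\frac{\dd\tilde e_q}{\dd t}\Big\|_r\lesssim\rho^6E_2 .
\end{equation}
Since $\nu_*\le C\nu$, \eqref{nbound} and \eqref{etilde} prove \eqref{Pb}.

\medskip\noindent\emph{Step 6: averaging.} We show that $I_t=\gamma\int_0^tz_qz_p^\T\tilde e_p\dd s$ satisfies
\begin{equation}\label{avg}
\|I_t\|_r\lesssim\rho^7(\gamma^{-1/3}E_2+E_1).
\end{equation}
By \eqref{bad} and \eqref{etilde} we may work on $\{\zeta=T\}$, where $I_t=\int_0^t(y+y')\gamma\bar z^\T\tilde e_p\dd s$. The part with $y'$ is $\lesssim\gamma^{-1}\rho^6E_2$ by \eqref{yprime}.

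For the part with $y$ we freeze $\tilde e_q$ on short intervals, following Khasminskii \cite{Kh}. Let $\tau=\gamma^{-1/3}$ and $t_j=j\tau$. Define
\begin{align*}
h_s&=f_p(X_s)-f_p\big(X_s-(0,\tilde e_q(t_j))\big)\quad\text{for }t_j\le s<t_{j+1},\\
g_s&=\gamma\bar z_s^\T\int_0^s\Phi_{s',s}h_{s'}\dd s' .
\end{align*}
By \eqref{abound} and \eqref{etilde}, $\|a_p(s)-h_s\|_r\lesssim\rho^6(\tau E_2+E_1)$. Replacing $\gamma\bar z^\T\tilde e_p$ by $g$ thus causes an error $\lesssim\rho^7(\tau E_2+E_1)$.

On $[t_j,t_{j+1})$ the process $g$ is $\mathcal H_{t_j}$-measurable, because $X$ is a function of $W$ and $\bar z$ is a function of $\tilde\cW_p$. Also $\|g_s\|_r\lesssim\rho^5E_2$. By \eqref{gauss}, each interval contributes $\lesssim(\tau/\gamma)^{1/2}\rho^5E_2$ to $\int yg\,\dd s$. There are at most $T/\tau+1$ intervals, and $(\gamma\tau)^{-1/2}=\gamma^{-1/3}$. This proves \eqref{avg}.

\medskip\noindent\emph{Step 7: comparison.} By \eqref{reduced} and \eqref{abound},
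\[
|\tilde e_q(t)-\hat e_t|\le L\int_0^t\big(|\tilde e_q-\hat e|+|\tilde e_p|+b\big)\dd s+|I_t| .
\]
Gronwall's lemma in $L^r$, together with \eqref{abound}, \eqref{etilde} and \eqref{avg}, gives
\[
\|\tilde e_q(t)-\hat e_t\|_r\lesssim\rho^7(\gamma^{-1/3}E_2+E_1).
\]
Since $e_q=\tilde e_q+n_q$, the bound \eqref{Pa} follows from \eqref{nbound}. \qed

\end{document}
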